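\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{definition}{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\rank}{\operatorname{rank}}

\begin{document}

\title{Uniqueness of vector-valued functions of least gradient}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the Dirichlet problem for the total variation of maps $u:\Omega\to\R^m$, where $\Omega\subset\R^n$ has smooth boundary of positive mean curvature. We prove that for every boundary datum in $W^{1,1}(\partial\Omega;\R^m)$ there is exactly one minimizer in $BV$, for all $n\geq2$ and $m\geq1$. The data need not be continuous, and the statement is false for data in $BV(\partial\Omega)$. For $m\geq2$ there is no comparison principle and level sets do not minimize area. We adapt instead an argument from conductivity imaging: two minimizers have parallel gradients, and a part of one of them which does not reach the boundary must be flat.
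\end{abstract}

\section{Introduction}

This paper concerns the uniqueness of maps of least gradient. Given a bounded domain $\Omega\subset\R^n$, $n\geq2$, and $f:\partial\Omega\to\R^m$, one minimizes
\begin{equation}\label{F}
F(u)=|Du|(\Omega)+\int_{\partial\Omega}|u-f|\,dS,\qquad u\in BV(\Omega;\R^m),
\end{equation}
where matrices carry the Euclidean (Frobenius) norm. This is the relaxed Dirichlet problem for the $1$-Laplace system. The same energy is used in the restoration of color images \cite{BC}. Minimizers exist by the direct method, but $F$ is not strictly convex.

The scalar case has been studied at length; see the monograph \cite{GM}. Its theory rests on the fact that the level sets of a minimizer have least area \cite{BDG}. For continuous data and boundaries of positive mean curvature, uniqueness was proved in \cite{SWZ}, and it was extended to weighted and anisotropic problems in \cite{JMN}. For data with jumps uniqueness fails \cite{MRS,Go}. In the plane, optimal transport shows that $W^{1,p}$ data, $p\leq2$, on a uniformly convex domain have a unique solution, which is of class $W^{1,p}$ \cite{DS}. Uniqueness theorems for other scalar integrands which are not strictly convex can be found in \cite{LM,Ll}.

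Much less is available for systems. Uniqueness up to constants for strictly convex integrands such as $\sqrt{1+|Du|^2}$ is proved in \cite{BS}. The closest earlier work is that of Meyer \cite{Me}. He shows that, for a class of systems containing (\ref{F}), minimizers in $L^2$ attain $BV\cap L^2$ data on uniformly convex parts of the boundary. He deduces uniqueness when the integrand is strictly convex and the minimizers are of class $W^{1,1}$. To our knowledge, the uniqueness question for (\ref{F}) with $m\geq2$ has remained open, even for smooth data on a disk.

Our starting point is the argument of Moradifam, Nachman and Tamasan \cite{MNT}, which extends \cite{NTT} to potentials with flat regions. They consider the scalar functional $\int a|\nabla u|$ and single out an admissible minimizer. Any other minimizer has gradient parallel to that of the admissible one, and is therefore constant on the components of its level sets. A component which does not reach $\partial\Omega$ is excluded by cutting out the region that it encloses. No ordering of the two minimizers is used, and this makes the argument a candidate for systems.

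In this paper we carry it out for (\ref{F}) and all $W^{1,1}$ data. There are three obstacles. First, the minimizers are only of class $W^{1,1}$, where a Jacobian may vanish almost everywhere without vanishing as a distribution. Second, where the gradient has rank two or more there are no common level hypersurfaces. We show that there the two minimizers satisfy countably many affine relations. Third, topology does not prevent a level set from reaching $\partial\Omega$ inside a null set, where the trace gives no information. We replace the topological step by an estimate for the flux of the stress-energy tensor. The next section states the results.

\section{Main results}

From now on $\Omega\subset\R^n$, $n\geq2$, is a bounded domain whose boundary is smooth and has positive mean curvature at every point. We write $\nu$ for the outer normal and $D_\tau$ for the tangential derivative.

\begin{theorem}\label{main}
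Let $m\geq1$ and $f\in W^{1,1}(\partial\Omega;\R^m)$. Then $F$ has exactly one minimizer in $BV(\Omega;\R^m)$. It belongs to $W^{1,1}(\Omega;\R^m)$ and has trace $f$.
\end{theorem}

The following variant of a known example (see \cite[Example 2.7]{MRS}) shows that $W^{1,1}(\partial\Omega)$ cannot be replaced by $BV(\partial\Omega)$.

\begin{example}\rm
Let $\Omega$ be the unit disk, $m=1$ and $f=\operatorname{sign}(x_1^2-x_2^2)$. For $|c|\leq1$ let $u_c=1$ where $|x_1|>1/\sqrt2$, $u_c=-1$ where $|x_2|>1/\sqrt2$, and $u_c=c$ in the remaining square. Then $F(u_c)=4\sqrt2$. The unit field of \cite{MNT}, given by $J=(\operatorname{sign}x_1,0)$ for $|x_1|>|x_2|$ and $J=(0,-\operatorname{sign}x_2)$ otherwise, is divergence free. Hence $F\geq\int_{\partial\Omega}fJ\cdot\nu=4\sqrt2$, and every $u_c$ is a minimizer. Adding zero components gives an example for each $m$.
\end{example}

\begin{remark}\rm
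By compactness in $BV$ and lower semicontinuity, Theorem \ref{main} implies that every minimizing sequence converges in $L^1(\Omega)$. We do not know whether uniqueness holds for $m\geq2$ and data which are merely continuous.
\end{remark}

To describe the proof we need some notation. For vector fields let $A\wedge B=(A_jB_k-A_kB_j)_{j<k}$ and $\curl A=(\partial_jA_k-\partial_kA_j)_{j<k}$. On matrix fields, $\curl$ and $\dv$ act on the rows. For $\xi\in\R^{m\times n}$ put
\[
N(\xi)=\frac{\xi^T\xi}{|\xi|^2},\qquad T(\xi)=|\xi|\,(I-N(\xi)),
\]
with $N(0)=0$. Then $0\leq N\leq I$, and $\operatorname{tr}N(\xi)=1$ for $\xi\ne0$. The stress-energy tensor $T$ is Lipschitz and positively homogeneous of degree one. The curvature assumption provides (see the Appendix) a function $\rho\in C^\infty(\overline\Omega)$, positive in $\Omega$, with $\rho=0$ and $\nabla\rho\neq0$ on $\partial\Omega$, such that
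\begin{equation}\label{rho}
(I-N(\xi)):D^2\rho\leq-1\quad\hbox{in }\overline\Omega,\hbox{ for all }\xi\neq0.
\end{equation}
The letter $C$ denotes constants which depend only on $\Omega$ and $\rho$.

\begin{definition}\label{adm}\rm
A minimizer $z$ of $F$ is called \emph{admissible} if $z\in W^{1,1}(\Omega;\R^m)$, its trace is $f$, and the following conditions hold.

(i) There are scalar functions $\kappa_L$, $L=2,3,\dots$, such that each $A_L=\kappa_LDz$ is bounded, $\curl A_L$ is a Radon measure in $\Omega$, and, as $L\to\infty$,
\[
A_L\to Dz\ \hbox{ in }L^1(\Omega),\qquad |\curl A_L|(\Omega')\to0\ \hbox{ for all }\Omega'\Subset\Omega .
\]

(ii) For every $b\in W^{1,1}(\Omega)$ with $0\leq b\leq1$,
\[
\limsup_{s\to0}\frac1s\int_{\{\rho<s\}}b\,T(Dz)\nabla\rho\cdot\nabla\rho\,dx\leq C\int_{\partial\Omega}b\,|D_\tau f|\,dS .
\]
\end{definition}

We shall see that an admissible minimizer coincides with every $W^{1,1}$ minimizer having trace $f$. The next theorem supplies enough admissible minimizers to exclude all other $BV$ minimizers as well.

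\begin{theorem}\label{exist}
Let $f\in W^{1,1}(\partial\Omega;\R^m)$, let $v\in BV(\Omega;\R^m)$ minimize $F$, and let $\varphi\in C_c^\infty(\Omega;\R^m)$. Then there is an admissible minimizer $z$ with $\int_\Omega\varphi\cdot z\geq\int_\Omega\varphi\cdot v$.
\end{theorem}

The set where the gradient has higher rank is handled by a rigidity theorem which does not involve minimality.

\begin{theorem}\label{rigid}
Let $z,w\in W^{1,1}(\Omega;\R^m)$ satisfy $Dw=\lambda Dz$ a.e.\ on $\{Dz\neq0\}$ for a scalar function $\lambda$. Assume that
\begin{equation}\label{closed}
\curl\big(\theta_1(e\cdot z)\,\theta_2(e\cdot w)\,\nabla(e\cdot z)\big)=0\quad\hbox{in }\Omega
\end{equation}
for all $e\in\R^m$ and all Lipschitz functions $\theta_1,\theta_2:\R\to[0,1]$. Then, up to a null set, $\{\rank Dz\geq2\}$ is covered by countably many sets of the form $\{w=cz+p\}$, with $c\in\R$ and $p\in\R^m$.
\end{theorem}

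\section{Unique determination of the minimizer}

In this section we deduce Theorem \ref{main} from Theorems \ref{exist} and \ref{rigid}. Fix an admissible minimizer $z$. For $e\in\R^m$ let $\mathcal H_e$ be the set of measurable $h:\Omega\to[0,1]$ such that, as measures,
\[
|\curl(h\kappa_L\nabla(e\cdot z))|\leq|\curl(\kappa_L\nabla(e\cdot z))|\quad\hbox{for all }L .
\]
These play the role of functions which are constant on the components of the level sets of $e\cdot z$.

\begin{lemma}\label{cut}
\begin{enumerate}
\item $1\in\mathcal H_e$, and $\mathcal H_e$ is closed under a.e.\ convergence.
\item If $h\in\mathcal H_e$, $b\in W^{1,1}(\Omega)$, $0\leq b\leq1$ and $h\,\nabla b\wedge\nabla(e\cdot z)=0$ a.e., then $bh\in\mathcal H_e$.
\item If $h\in\mathcal H_e$, then $\curl(h\nabla(e\cdot z))=0$ in $\Omega$.
\end{enumerate}
\end{lemma}
{\bf Proof:} The first statement follows from the lower semicontinuity of total variation. For the second, let $A=h\kappa_L\nabla(e\cdot z)$ and let $b_k$ be mollifications of $b$. Then
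\[
\curl(b_kA)=\nabla b_k\wedge A+b_k\curl A .
\]
Since $A$ is bounded, the first term on the right tends to $\nabla b\wedge A=0$ in $L^1_{loc}$. Since $0\leq b_k\leq1$, we obtain $|\curl(bA)|\leq|\curl A|$. The third statement follows from Definition \ref{adm}(i) by letting $L\to\infty$. \hfill$\Box$

\medskip
The next proposition replaces the assertion of \cite{MNT} that level sets reach the boundary.

\begin{proposition}\label{reach}
Let $h$ be measurable and $b\in W^{1,1}(\Omega)$, with $0\leq h\leq b\leq1$. If $\curl(hDz)=0$ in $\Omega$, then
\[
\int_\Omega h|Dz|\,dx\leq C\int_{\partial\Omega}b\,|D_\tau f|\,dS .
\]
\end{proposition}
{\bf Proof:} In a ball $B\subset\Omega$ write $hDz=D\psi$ with $\psi\in W^{1,1}(B;\R^m)$. For compactly supported $\eta\in W^{1,1}(B;\R^m)$ the minimality of $z$ gives
\[
\int_B|Dz|\leq\int_B|Dz+D\eta|\leq\int_B|D\psi+D\eta|+\int_B(1-h)|Dz| .
\]
Thus $\int_B|D\psi|\leq\int_B|D\psi+D\eta|$, so the part $\psi$ cut out of $z$ is itself of least gradient. Differentiating the energy of $\psi(x+\epsilon X(x))$ at $\epsilon=0$ we get
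\[
\int h\,T(Dz):DX\,dx=0
\]
for $X\in C_c^\infty(B;\R^n)$. By a partition of unity and dominated convergence, this holds for every Lipschitz field $X$ on $\Omega$ which vanishes on $\partial\Omega$. We take $X=\min(\rho/s,1)\nabla\rho$ and use (\ref{rho}):
\[
\int_\Omega\min(\rho/s,1)\,h|Dz|\leq\frac1s\int_{\{\rho<s\}}h\,T(Dz)\nabla\rho\cdot\nabla\rho .
\]
Since $T\geq0$ and $h\leq b$, the result follows from Definition \ref{adm}(ii). \hfill$\Box$

\medskip
{\bf Proof of Theorem \ref{main}:} Let $z$ be admissible. Suppose first that $v\in W^{1,1}(\Omega;\R^m)$ is a minimizer with trace $f$, and put $w=v-z$. Comparison with $(z+v)/2$ gives $|Dz+Dv|=|Dz|+|Dv|$ a.e. Hence
\begin{equation}\label{par}
Dw=\lambda Dz\quad\hbox{a.e.\ on }\{Dz\neq0\}.
\end{equation}
By (\ref{par}) and Lemma \ref{cut}, the function $\theta_1(e\cdot z)\theta_2(e\cdot w)$ belongs to $\mathcal H_e$, and (\ref{closed}) holds. Theorem \ref{rigid} yields an at most countable family of pairs $(c_j,p_j)$ such that, with
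\[
y_j=w-c_jz-p_j,\qquad E_j=\{y_j=0\},\qquad E=\Omega\setminus\bigcup_jE_j,
\]
we have $\rank Dz\leq1$ a.e.\ on $E$.

By Fubini's theorem on the orthogonal group, there is an orthonormal basis $e_1,\dots,e_m$ such that $\{e_i\cdot y_j=0\}=E_j$ up to null sets, for all $i$ and $j$. By (\ref{par}), the gradient of $b=\min(1,k|e_i\cdot y_j|)$ has zero wedge product with $\nabla(e_i\cdot z)$. We apply Lemma \ref{cut} to $b$ and to $1-b$ and let $k\to\infty$. It follows that $\mathcal H_{e_i}$ is preserved under multiplication by $\chi_{E_j}$ and by $1-\chi_{E_j}$. In particular $\chi_{E_j}$ and $\chi_E$ belong to $\mathcal H_{e_i}$ for every $i$. We now treat the two kinds of sets separately.

Case I: the set $E$. Let $b=\min(1,|w|)$. On $E\cap\{Dz\neq0\}$ all rows of $Dz$ and $Dw$ are multiples of a single vector, so $\chi_E\nabla b\wedge\nabla(e_i\cdot z)=0$ a.e.\ in $\Omega$. By Lemma \ref{cut}, $\curl(b\chi_EDz)=0$. The trace of $b$ is zero, and Proposition \ref{reach} shows that $Dz=0$ a.e.\ on $E\cap\{w\neq0\}$.

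Case II: a set $E_j$ with $(c_j,p_j)\neq(0,0)$. We have $\curl(\chi_{E_j}Dz)=0$ and $\chi_{E_j}\leq(1-k|y_j|)_+$. The trace of $y_j$ is $-c_jf-p_j$. Proposition \ref{reach} gives, as $k\to\infty$,
\[
\int_{E_j}|Dz|\,dx\leq C\int_{\{c_jf+p_j=0\}}|D_\tau f|\,dS .
\]
If $c_j=0$, the set on the right is empty. Otherwise $f$ is constant on it, so $D_\tau f=0$ a.e.\ there. In both cases $Dz=0$ a.e.\ on $E_j$.

If $(c_j,p_j)=(0,0)$, then $E_j=\{w=0\}$. We have therefore shown that $Dz=0$ a.e.\ on $\{w\neq0\}$. Since $Dw=0$ a.e.\ on $\{w=0\}$, we get
\[
\int_\Omega|Dv|=\int_\Omega|Dz|+\int_\Omega|Dw| .
\]
Hence $Dw=0$, and $v=z$.

In particular there is at most one admissible minimizer, and by Theorem \ref{exist} there is exactly one, $z$. If $v\in BV(\Omega;\R^m)$ is any minimizer, Theorem \ref{exist} now gives $\int\varphi\cdot z\geq\int\varphi\cdot v$ for every $\varphi\in C_c^\infty(\Omega;\R^m)$. Thus $v=z$. \hfill$\Box$

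\section{Parallel gradients of higher rank are rigid}

In this section we prove Theorem \ref{rigid}. We work with Borel representatives. The facts about $BV$ functions used below are in \cite[Chapter 3]{AFP}. The first lemma is related to the decomposition of sets of finite perimeter into countably many components \cite{ACMM}.

\begin{lemma}\label{graphs}
Assume (\ref{closed}) and let $U=e\cdot z$, $W=e\cdot w$. Up to a null set, $\{\nabla U\neq0\}$ is covered by countably many sets $\{W=\Psi(U)\}$, with $\Psi:\R\to\R$ Borel.
\end{lemma}
{\bf Proof:} It is enough to work in a ball $B\subset\Omega$. Let $\gamma_s=D\chi_{\{U>s\}}$ in $B$. By the coarea formula,
\[
\nabla U\,dx=\int\gamma_s\,ds,\qquad|\nabla U|\,dx=\int|\gamma_s|\,ds,
\]
and for a.e.\ $s$ we have $U=s$ at $|\gamma_s|$-a.e.\ point. We vary $\theta_1$ in (\ref{closed}), and let $\theta_2$ and the test function run through countable dense families. This shows that, for a.e.\ $s$, the measure $\theta_2(W)\gamma_s$ is curl free for all compactly supported continuous $\theta_2$, and hence for all bounded Borel $\theta_2$.

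Fix such an $s$ with $|\gamma_s|(B)<\infty$, and let $\mu_s(I)=|\gamma_s|(\{W\in I\})$. For a Borel set $I\subset\R$ there is $G_I\in BV(B)$ with $DG_I=\chi_I(W)\gamma_s$. The measure $|DG_I|$ is the restriction of $(n-1)$-dimensional Hausdorff measure to a rectifiable set. So $DG_I$ has only a jump part, and the jumps have size one. By the chain rule $\exp(2\pi iG_I)$ is constant. After adding a constant we may assume that $G_I$ takes integer values and has median zero. The Sobolev--Poincar\'e inequality then gives
\[
\int_B|G_I|\leq\int_B|G_I|^{n/(n-1)}\leq c(n)\,\mu_s(I)^{n/(n-1)} .
\]
Let $I_0$ be the complement of the set of atoms of $\mu_s$, and split it into sets $I_1,\dots,I_k$ of equal measure. The function $G_{I_1}+\dots+G_{I_k}$ has derivative $DG_{I_0}$, and its $L^1$ norm is $O(k^{-1/(n-1)})$. Letting $k\to\infty$ we find $DG_{I_0}=0$. Thus $\mu_s$ is purely atomic.

After removing a Borel null set of values $s$, the set $\Gamma=\{(s,r):\mu_s(\{r\})>0\}$ is Borel and has countable vertical sections. By the Lusin--Novikov theorem \cite[Theorem 18.10]{Ke} it is a countable union of Borel graphs. By the coarea formula, $(U,W)\in\Gamma$ a.e.\ on $B\cap\{\nabla U\neq0\}$. \hfill$\Box$

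\medskip
The second lemma is a local form of Pexider's equation. Its proof is the majority argument familiar from linearity testing \cite{BLR}.

\begin{lemma}\label{pex}
Let $\Psi_1,\Psi_2,\Psi_3$ be Borel functions such that $\Psi_1(s)+\Psi_2(r)=\Psi_3(s+r)$ for all $(s,r)$ in a set $S\subset\R^2$ of positive measure. Then, for some $c\in\R$, $\Psi_1(s)-cs$ is constant on a subset of $S$ of positive measure.
\end{lemma}
{\bf Proof:} After translating and rescaling at a density point, we may assume that $|(-2,2)^2\setminus S|<\eta=1/100$. Let $|d|<1$. If $(s+d,r)$ and $(s,r+d)$ belong to $S$, then
\[
\Psi_1(s+d)-\Psi_1(s)=\Psi_2(r+d)-\Psi_2(r).
\]
This holds in $(-1,1)^2$ outside a set of measure less than $2\eta$. Fixing a suitable $r$, we find a number $k(d)$ such that $\Psi_1(s+d)-\Psi_1(s)=k(d)$ for all $s\in(-1,1)$ outside a set of measure less than $\eta$. This number is the median of the left side, so it is measurable in $d$.

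If $|d|,|d'|<1/2$, there is an $s$ which is not exceptional for $d$ or for $d+d'$, and such that $s+d\in(-1,1)$ is not exceptional for $d'$. Hence $k(d+d')=k(d)+k(d')$, and therefore $k(d)=cd$ for $|d|<1/2$. By Fubini's theorem there is $s_0\in(-1,1)$ with $\Psi_1(s_0+d)-\Psi_1(s_0)=cd$ for all $|d|<1/2$ outside a set of measure less than $\eta$. So $\Psi_1(s)-cs$ is constant on a set $I\subset(-2,2)$ with $|I|>1-\eta$, and $S\cap(I\times\R)$ has positive measure. \hfill$\Box$

\medskip
{\bf Proof of Theorem \ref{rigid}:} Let $R=\{\rank Dz\geq2\}$. By Fubini's theorem on the orthogonal group we may choose coordinates in $\R^m$ such that $\nabla z^i\wedge\nabla z^j\neq0$ a.e.\ on $R$ for all $i\neq j$. By exhaustion, it suffices to show that every $P\subset R$ of positive measure meets some set $\{w=cz+p\}$ in positive measure.

We apply Lemma \ref{graphs} with $e=e_1,\ e_2,\ e_1+e_2$. After shrinking $P$ we have
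\[
w^1=\Psi_1(z^1),\qquad w^2=\Psi_2(z^2),\qquad w^1+w^2=\Psi_3(z^1+z^2)\quad\hbox{on }P .
\]
The map $(z^1,z^2)$ has rank two on $P$, and it is Lipschitz on each of countably many sets covering almost all of $P$. By the coarea formula, it pushes Lebesgue measure on $P$ forward to an absolutely continuous measure on $\R^2$. Apply Lemma \ref{pex} to the set $S$ where this measure has positive density and $\Psi_1(s)+\Psi_2(r)=\Psi_3(s+r)$. Shrinking $P$ again, we get $w^1=c_1z^1+p^1$ on $P$.

Repeating this for each component, we reach a set of positive measure on which $w^i=c_iz^i+p^i$ for all $i$. Almost everywhere on this set $\lambda\nabla z^i=c_i\nabla z^i$ and $\nabla z^i\neq0$. Hence all the $c_i$ are equal. \hfill$\Box$

\section{Existence of admissible minimizers}

In this section we prove Theorem \ref{exist} by regularization. The estimates combine Bernstein's method for systems with radial structure, as in \cite{Uh}, with identities of Rellich--Pohozaev type. For $0<\delta\leq1$ let
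\[
G(t)=\sqrt{\delta^2+t^2}+\frac\delta2t^2,\qquad\alpha(t)=\frac{G'(t)}t=\frac1{\sqrt{\delta^2+t^2}}+\delta,\qquad a(t)=\frac{G''(t)}{\alpha(t)} .
\]
Then $0<a\leq1$ and $t\alpha'=-(1-a)\alpha$. Let $\epsilon>0$, and let $g$ be smooth on $\partial\Omega$ with $\tau:=|D_\tau g|\leq1/\delta$. Let $u$ minimize
\begin{equation}\label{reg}
\int_\Omega G(|Du|)-\epsilon\,\varphi\cdot u
\end{equation}
among the maps in $H^1(\Omega;\R^m)$ with trace $g$. The integrand is smooth and uniformly convex, with bounded second derivatives. By the method of difference quotients (see \cite[Chapter 8]{Gi}), $u\in H^2(\Omega;\R^m)$. We write
\[
t=|Du|,\qquad N=N(Du),\qquad Q=(I-N)\nabla t\cdot\nabla t,\qquad S=\alpha(t)Du .
\]
Then $\dv S=-\epsilon\varphi$, and
\begin{equation}\label{ids}
\sum_i|\nabla t\wedge\nabla u^i|^2=t^2Q,\qquad\dv(\alpha\,Du^TDu)=\alpha t\nabla t-\epsilon Du^T\varphi .
\end{equation}
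We also need the refined Kato inequality
\begin{equation}\label{kato}
|D^2u|^2\geq|\nabla t|^2+Q/2 .
\end{equation}
Both sides vanish a.e.\ on $\{t=0\}$. Where $t>0$, put $\Lambda^i_{jk}=(\partial_ju^i\,y_k+\partial_ku^i\,y_j)/(2t)$ for $y\in\R^n$. Then
\[
|D^2u|^2\geq2D^2u:\Lambda-|\Lambda|^2=2\nabla t\cdot y-\tfrac12(I+N)y\cdot y .
\]
The best choice of $y$ gives $|D^2u|^2\geq2(I+N)^{-1}\nabla t\cdot\nabla t$. This implies (\ref{kato}), since $2/(1+x)\geq1+(1-x)/2$ on $[0,1]$.

\begin{proposition}\label{apriori}
Let $1\leq L\leq1/\delta$ and $\Phi_L(t)=\min(t^2,Lt)$. Let $\beta\in C^{1,1}(\overline\Omega)$ be nonnegative, with $\beta=0$ and $\nabla\beta=\nabla\rho$ on $\partial\Omega$, and with $(I-N(\xi)):D^2\beta\leq0$ a.e.\ for all $\xi\neq0$. Then
\[
\frac14\int_{\{t<L\}}\beta Q-\int_\Omega\Phi_L(t)(I-N):D^2\beta\leq C\int_{\partial\Omega}\Phi_L(\tau)+C'\int_\Omega(\epsilon t+\delta t^2),
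\]
where $C'$ depends only on $L,\beta,\varphi$ and $\Omega$.
\end{proposition}
{\bf Proof:} Let $\ell=1/\alpha(L)\leq2L$. For $t\leq L$ put $H=K=1/\alpha$ and $Z=0$. For $t>L$ put
\[
H=\ell\,(L/t)^{1/4},\qquad K=\ell+\int_L^t(1-a)H\,\frac{dr}r,\qquad Z=\int_L^t(H-K)\,rG''\,dr .
\]
For all $t\ne L$ we have
\begin{equation}\label{ode}
tH'\geq-H/4,\qquad tK'=(1-a)H,\qquad Z'=(H-K)\,a\alpha t .
\end{equation}
Moreover $H\leq K\leq5\ell$, and $K\geq\ell$ for $t\geq L$. Since $G'$ increases, $\alpha$ decreases, and $G''\leq2\delta$ on $[1,\infty)$, it follows that
\begin{equation}\label{bds}
K\alpha t^2\geq\Phi_L(t),\qquad K\alpha\leq5,\qquad-10L\delta t^2\leq Z\leq0 .
\end{equation}

We differentiate the equation in $x_k$, test with $\beta H(t)\partial_ku\in H^1_0$, and sum over $k$. With $Y=\alpha t\,(\nabla t-(1-a)N\nabla t)$ the result is
\[
\int_\Omega\beta\Big[\alpha H\big(|D^2u|^2-(1-a)|\nabla t|^2\big)+H'\,Y\cdot\nabla t\Big]+\int_\Omega HY\cdot\nabla\beta=\epsilon\int_\Omega\beta H\,D\varphi:Du .
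\]
We have $0\leq Y\cdot\nabla t\leq\alpha t(Q+a|\nabla t|^2)$. By (\ref{kato}) and (\ref{ode}) the bracket is at least
\[
\alpha H\big(Q/2+a|\nabla t|^2\big)-\tfrac14\alpha H\big(Q+a|\nabla t|^2\big)\geq\tfrac14\alpha HQ .
\]

Next let $M=ZI+K\alpha\,(t^2I-Du^TDu)$. This is a function of $Du$ whose derivative grows at most linearly, so $M\in W^{1,1}(\Omega)$. From (\ref{ids}), (\ref{ode}) and $(\alpha t^2)'=(1+a)\alpha t$ we obtain
\[
\dv M=(Z'+K'\alpha t^2+Ka\alpha t)\nabla t-K'\alpha t^2N\nabla t+\epsilon KDu^T\varphi=HY+\epsilon KDu^T\varphi .
\]
We integrate by parts, using $\nabla\beta=-|\nabla\rho|\nu$ on $\partial\Omega$:
\[
\frac14\int_\Omega\beta\alpha HQ-\int_\Omega M:D^2\beta\leq\int_{\partial\Omega}|\nabla\rho|\,M\nu\cdot\nu+C'\epsilon\int_\Omega t .
\]
On $\partial\Omega$ we have $t\geq\tau$ and $M\nu\cdot\nu=Z+K\alpha(t)\tau^2$. This is at most $5\tau^2$, and also at most $10L\alpha(\tau)\tau^2\leq20L\tau$. Hence $M\nu\cdot\nu\leq20\Phi_L(\tau)$. Finally $\alpha H=1$ on $\{t<L\}$ and $M=ZI+K\alpha t^2(I-N)$, so the proposition follows from (\ref{bds}). \hfill$\Box$

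\begin{lemma}\label{local}
For $0\leq\zeta\in C^1(\overline\Omega)$ and $s>0$,
\[
\frac1s\int_{\{\rho<s\}}\zeta\,T(Du)\nabla\rho\cdot\nabla\rho\leq C\int_{\partial\Omega}\zeta\tau+C\|\zeta\|_{C^1}\int_{\{\rho<s\}}t+C''\int_\Omega(\epsilon t+\delta+\delta t^2),
\]
where $C''$ depends only on $\zeta,s,\varphi$ and $\Omega$.
\end{lemma}
{\bf Proof:} Let $M_0=G(t)I-\alpha Du^TDu$. Then $|M_0-T(Du)|\leq C\delta(1+t^2)$, and $\dv M_0=\epsilon Du^T\varphi$ by (\ref{ids}). On $\partial\Omega$,
\[
M_0\nu\cdot\nu=G-\alpha t^2+\alpha\tau^2\leq\delta+2\tau .
\]
Multiply $\dv M_0$ by $\zeta(1-\rho/s)_+\nabla\rho$ and integrate by parts. \hfill$\Box$

\medskip
{\bf Proof of Theorem \ref{exist}:} We use the following standard fact (see \cite[Appendix B]{Bi}). For smooth $g$ and $v\in BV(\Omega;\R^m)$ there are maps in $C^\infty(\overline\Omega;\R^m)$, equal to $g$ on $\partial\Omega$, which converge to $v$ in $L^1$ and whose total variations converge to $|Dv|(\Omega)+\int_{\partial\Omega}|v-g|$.

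Let $F_0=\min F$ and $\epsilon_k=1/k$. Choose smooth $g_k$ with $\|g_k-f\|_{W^{1,1}(\partial\Omega)}\leq\epsilon_k^2$, and smooth $v_k$ with trace $g_k$ such that
\[
\|v_k-v\|_{L^1}\leq\epsilon_k,\qquad\int_\Omega|Dv_k|\leq F_0+2\epsilon_k^2 .
\]
Then choose $\delta_k\leq\epsilon_k$ so small that $\delta_k|D_\tau g_k|\leq1$ and $\int G(|Dv_k|)\leq F_0+3\epsilon_k^2$. Let $u_k$ be the corresponding minimizer of (\ref{reg}), and $t_k=|Du_k|$. Comparison with $v_k$ gives
\[
0\leq F(u_k)-F_0+\frac{\delta_k}2\int_\Omega t_k^2\leq\epsilon_k\int_\Omega\varphi\cdot(u_k-v_k)+4\epsilon_k^2 .
\]
Since $\|u\|_{L^1}\leq C(F(u)+\|f\|_{L^1})$, the sequence $u_k$ is bounded in $W^{1,1}$, and
\begin{equation}\label{lim}
\int_\Omega t_k\to F_0,\qquad\delta_k\int_\Omega t_k^2\to0,\qquad\liminf_k\int_\Omega\varphi\cdot(u_k-v)\geq0 .
\end{equation}
In particular the terms containing $C'$ and $C''$ above tend to zero. Put
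\[
\omega(L)=\frac1L\int_{\partial\Omega}\Phi_L(|D_\tau f|) .
\]
By dominated convergence $\omega(L)\to0$ as $L\to\infty$. Proposition \ref{apriori} with $\beta=\rho$, together with (\ref{rho}), gives for every $L\geq1$
\begin{equation}\label{tail}
\limsup_k\int_{\{t_k\geq L\}}t_k\leq C\omega(L),\qquad\limsup_k\int_{\{t_k<L\}}\rho\,Q_k\leq CL\omega(L).
\end{equation}
So $Du_k$ is equi-integrable, and a subsequence of $u_k$ converges weakly in $W^{1,1}$ to a map $z$ with trace $f$. By (\ref{lim}), $z$ is a minimizer and $\int\varphi\cdot z\geq\int\varphi\cdot v$.

Let $\sigma=Dz/|Dz|$, with $\sigma=0$ where $Dz=0$. The nonnegative functions $t_k-\sigma:Du_k$ have integrals tending to zero, and $|Du_k-t_k\sigma|^2\leq2t_k(t_k-\sigma:Du_k)$. Hence
\begin{equation}\label{dir}
Du_k-t_k\sigma\to0\ \hbox{ in }L^1,\qquad t_k\rightharpoonup|Dz|\ \hbox{ weakly in }L^1 .
\end{equation}
It remains to verify the two conditions of Definition \ref{adm}.

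(i) Let $\theta$ be the continuous function equal to $1$ on $[0,1/2]$, to $0$ on $[1,\infty)$, and affine in between. Along a diagonal subsequence, $\theta(t_k/L)Du_k$ has a weak-$*$ limit $A_L$ in $L^\infty$ for each integer $L\geq2$. By (\ref{dir}), $A_L$ is a multiple of $\sigma$, so $A_L=\kappa_LDz$. By (\ref{tail}), $\|A_L-Dz\|_{L^1}\leq C\omega(L/2)$. By (\ref{ids}),
\[
|\curl(\theta(t_k/L)Du_k)|\leq2\,Q_k^{1/2}\chi_{\{L/2<t_k<L\}} .
\]
The set $\{t_k>L/2\}$ has measure at most $(2F_0+o(1))/L$. The Cauchy--Schwarz inequality and (\ref{tail}) therefore give, for open $\Omega'\Subset\Omega$,
\[
|\curl A_L|(\Omega')\leq C\Big(\frac{F_0\,\omega(L)}{\inf_{\Omega'}\rho}\Big)^{1/2},
\]
which tends to zero as $L\to\infty$.

(ii) Let $q=T(\sigma)\nabla\rho\cdot\nabla\rho$, so that $0\leq q\leq C$ and $T(Dz)\nabla\rho\cdot\nabla\rho=|Dz|q$. Since $T$ is Lipschitz and homogeneous, (\ref{dir}) shows that $T(Du_k)\rightharpoonup T(Dz)$ in $L^1$. Passing to the limit in Lemma \ref{local}, and then letting $s\to0$, we get
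\begin{equation}\label{f1}
\limsup_{s\to0}\frac1s\int_{\{\rho<s\}}\zeta\,|Dz|q\leq C\int_{\partial\Omega}\zeta\,|D_\tau f| .
\end{equation}
Next apply Proposition \ref{apriori} with $\beta=\rho-\rho^2/(2s)$ on $\{\rho<s\}$ and $\beta=s/2$ elsewhere. By (\ref{rho}),
\[
-(I-N):D^2\beta\geq\frac1s\chi_{\{\rho<s\}}(I-N)\nabla\rho\cdot\nabla\rho
\]
wherever $t>0$. We have $\Phi_L(t)\geq L(t-L)_+$, and $\xi\mapsto(|\xi|-L)_+(I-N(\xi))$ is Lipschitz. By (\ref{dir}) we may thus replace $Du_k$ by $t_k\sigma$ and use the convexity of $(t-L)_+$. This gives
\begin{equation}\label{f2}
\frac1s\int_{\{\rho<s\}}(|Dz|-L)_+\,q\leq C\omega(L)\quad\hbox{for all }s>0 .
\end{equation}
Now let $b\in W^{1,1}(\Omega)$ and $\zeta\in C^1(\overline\Omega)$ take values in $[0,1]$. Then
\[
b|Dz|q\leq\zeta|Dz|q+(|Dz|-L)_+q+CL|b-\zeta| .
\]
By (\ref{f1}), (\ref{f2}) and the trace theorem,
\[
\limsup_{s\to0}\frac1s\int_{\{\rho<s\}}b|Dz|q\leq C\int_{\partial\Omega}\zeta|D_\tau f|+C\omega(L)+CL\int_{\partial\Omega}|b-\zeta| .
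\]
We let $\zeta\to b$ a.e.\ on $\partial\Omega$, and then $L\to\infty$. This proves (ii). \hfill$\Box$

\section{Appendix: A defining function for the domain}

The existence of $\rho$ is known; see \cite{HL} for the general theory. We include the short construction. Since $N(\xi)$ is a convex combination of matrices $e\otimes e$ with $|e|=1$, it suffices to make $\Delta\rho-D^2\rho\,e\cdot e$ negative on $\overline\Omega$ for all unit vectors $e$, and then to multiply $\rho$ by a constant.

Let $d$ be the distance to $\partial\Omega$ and $\rho_1=d-\Lambda d^2$, where $2\Lambda\geq\max_{\partial\Omega}|D^2d|$. On $\partial\Omega$, with $e_\tau$ the tangential part of $e$,
\[
\Delta\rho_1-D^2\rho_1e\cdot e=\Delta d-D^2d\,e_\tau\cdot e_\tau-2\Lambda|e_\tau|^2\leq\Delta d<0,
\]
because the mean curvature is positive. So $\rho_1$ has the required property in a collar $\{d\leq d_0\}$, in which we may assume that it is smooth, and positive off $\partial\Omega$. The function $\rho_2=\eta(R^2-|x|^2)$, with $\overline\Omega\subset B_R(0)$ and $\eta>0$, has the property everywhere. For small $\eta$ we have $\rho_2<\rho_1$ on $\{d=d_0\}$, while $\rho_1<\rho_2$ on $\partial\Omega$.

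Let $\Theta$ be the convolution of $\min(x_1,x_2)$ with a radial mollifier of small support. Define $\rho=\Theta(\rho_1,\rho_2)$ in the collar and $\rho=\rho_2$ elsewhere. Then $\rho$ is smooth, positive in $\Omega$, and equal to $\rho_1$ near $\partial\Omega$. The function $\Theta$ is concave, and its partial derivatives are nonnegative with sum one. Hence in the collar $D^2\rho$ is bounded above by a convex combination of $D^2\rho_1$ and $D^2\rho_2$, and $\rho$ has the required property.

\begin{thebibliography}{99}
\small

\bibitem{ACMM} L. Ambrosio, V. Caselles, S. Masnou and J.-M. Morel, Connected components of sets of finite perimeter and applications to image processing, J. Eur. Math. Soc. 3 (2001).

\bibitem{AFP} L. Ambrosio, N. Fusco and D. Pallara, Functions of Bounded Variation and Free Discontinuity Problems, Oxford University Press, 2000.

\bibitem{BS} L. Beck and T. Schmidt, On the Dirichlet problem for variational integrals in $BV$, J. Reine Angew. Math. 674 (2013).

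\bibitem{Bi} M. Bildhauer, Convex Variational Problems, Lecture Notes in Math. 1818, Springer, 2003.

\bibitem{BLR} M. Blum, M. Luby and R. Rubinfeld, Self-testing/correcting with applications to numerical problems, J. Comput. System Sci. 47 (1993).

\bibitem{BDG} E. Bombieri, E. De Giorgi and E. Giusti, Minimal cones and the Bernstein problem, Invent. Math. 7 (1969).

\bibitem{BC} X. Bresson and T. F. Chan, Fast dual minimization of the vectorial total variation norm and applications to color image processing, Inverse Probl. Imaging 2 (2008).

\bibitem{DS} S. Dweik and F. Santambrogio, $L^p$ bounds for boundary-to-boundary transport densities, and $W^{1,p}$ bounds for the BV least gradient problem in 2D, Calc. Var. Partial Differential Equations 58 (2019).

\bibitem{Gi} E. Giusti, Direct Methods in the Calculus of Variations, World Scientific, 2003.

\bibitem{Go} W. G\'orny, (Non)uniqueness of minimizers in the least gradient problem, J. Math. Anal. Appl. 468 (2018).

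\bibitem{GM} W. G\'orny and J. M. Maz\'on, Functions of Least Gradient, Birkh\"auser, 2024.

\bibitem{HL} F. R. Harvey and H. B. Lawson, $p$-convexity, $p$-plurisubharmonicity and the Levi problem, Indiana Univ. Math. J. 62 (2013).

\bibitem{JMN} R. L. Jerrard, A. Moradifam and A. Nachman, Existence and uniqueness of minimizers of general least gradient problems, J. Reine Angew. Math. 734 (2018).

\bibitem{Ke} A. S. Kechris, Classical Descriptive Set Theory, Springer, 1995.

\bibitem{Ll} B. Lledos, A uniqueness result for a translation invariant problem in the calculus of variations, J. Convex Anal. 31 (2024).

\bibitem{LM} L. Lussardi and E. Mascolo, A uniqueness result for a class of non strictly convex variational problems, J. Math. Anal. Appl. 446 (2017).

\bibitem{MRS} J. M. Maz\'on, J. D. Rossi and S. Segura de Le\'on, Functions of least gradient and 1-harmonic functions, Indiana Univ. Math. J. 63 (2014).

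\bibitem{Me} D. Meyer, On the attainment of boundary data in variational problems with linear growth, arXiv:2510.01515.

\bibitem{MNT} A. Moradifam, A. Nachman and A. Tamasan, Conductivity imaging from one interior measurement in the presence of perfectly conducting and insulating inclusions, SIAM J. Math. Anal. 44 (2012).

\bibitem{NTT} A. Nachman, A. Tamasan and A. Timonov, Recovering the conductivity from a single measurement of interior data, Inverse Problems 25 (2009).

\bibitem{SWZ} P. Sternberg, G. Williams and W. P. Ziemer, Existence, uniqueness, and regularity for functions of least gradient, J. Reine Angew. Math. 430 (1992).

\bibitem{Uh} K. Uhlenbeck, Regularity for a class of non-linear elliptic systems, Acta Math. 138 (1977).

\end{thebibliography}

\end{document}
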